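\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title{The Granville--Roesler problem for a fixed number of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the least number of distinct quotients $a/\gcd(a,b)$ determined by $n$ integers composed of $d$ given primes has order $n^{\alpha_d}$, where
\[
\alpha_1=1,\qquad \frac{\alpha_d}{1-\alpha_d}=\min_{0<i<d}(\alpha_i+\alpha_{d-i}).
\]
In particular, $\alpha_3=5/8$ and $\alpha_4=4/7$. The exponent was previously known only for $d\le 2$. For two primes, we show that the minimum is $\frac32(2n)^{2/3}-(2n)^{1/3}+O(1)$.
\end{abstract}

\maketitle

\section{Introduction}

Interest in the set of quotients
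\[
Q(\mathcal{M}):=\Bigl\{\frac{a}{\gcd(a,b)}:\ a,b\in\mathcal{M}\Bigr\}
\]
of a set $\mathcal M$ of $n$ positive integers goes back to Graham's conjecture that $\max Q(\mathcal M)\ge n$, proved in full by Balasubramanian and Soundararajan \cite{BS}. For square-free integers, Marica and Sch\"onheim \cite{MS} obtained the stronger inequality $|Q(\mathcal M)|\ge n$. This inequality fails in general, and Erd\H{o}s \cite{E} asked for the least possible value $h(n)$ of $|Q(\mathcal M)|$; see also \cite{Bl}.

Granville and Roesler \cite{GR} recast the question in terms of exponent vectors. For $x$ in $\R^d$, let $x^+$ be the vector with coordinates $\max(x_i,0)$, and set
\[
D(A):=\{(a-b)^+:\ a,b\in A\},\qquad h_d(n):=\min_{A\subset\Z^d,\ |A|=n}|D(A)|.
\]
Thus $h_d(n)$ is the minimum of $|Q(\mathcal M)|$ when the members of $\mathcal M$ are composed of $d$ given primes. Clearly $h_1(n)=n$. It was shown in \cite{GR} that
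\begin{equation}\label{old2}
(n/2)^{2/3}\le h_2(n)\le \bigl(\tfrac32+o(1)\bigr)(2n)^{2/3},
\end{equation}
the upper bound coming from an example of Freiman and Lev. For the next two dimensions, Holzman, Lev, and Pinchasi \cite{HLP} proved that
\begin{equation}\label{old34}
h_3(n)\gg n^{3/5},\qquad h_4(n)\gg n^{6/11}(\log n)^{-2/11}.
\end{equation}

These papers left open whether $2/3$ is the right exponent for all $d\ge2$. A negative answer was announced by Bollob\'as and Leader \cite{L}; we know of no written account of their work, nor which bounds they obtained. Recently Schmitt et al.\ \cite[Appendix A]{S} presented a construction, found by their system ProofCouncil, which gives $h(n)\le n^{1/2}\exp(C\sqrt{\log n})$. It starts in the plane and passes repeatedly from dimension $d$ to dimension $2d+1$. Since $h(n)\ge n^{1/2}$, this identifies the exponent when the number of primes is unrestricted. The exponent for a fixed $d\ge3$ has remained unknown.

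Our main result gives the order of magnitude of $h_d(n)$ for every $d$. We define
\begin{equation}\label{rec}
\alpha_1:=1,\qquad \alpha_d:=\min_{0<i<d}\frac{\alpha_i+\alpha_{d-i}}{1+\alpha_i+\alpha_{d-i}}\quad(d\ge2),
\end{equation}
and note that $1/2<\alpha_d\le1$ by induction.

\begin{theorem}\label{main}
For every $d\ge1$ there are positive constants $\gamma_d$ and $C_d$ such that
\[
\gamma_d\, n^{\alpha_d}\le h_d(n)\le C_d\, n^{\alpha_d}
\]
for all $n\ge1$.
\end{theorem}

The first exponents are
\[
\begin{array}{c|cccccccc}
d&1&2&3&4&5&6&7&8\\ \hline
\alpha_d&1&2/3&5/8&4/7&31/55&26/47&67/123&8/15
\end{array}
\]
and so neither bound in \eqref{old34} is sharp. We will also show that the minimum in \eqref{rec} is attained at
\begin{equation}\label{split}
i=\max(2^k,\ d-2^{k+1})\qquad\text{when } 2^{k+1}\le d\le 2^{k+2}.
\end{equation}
It follows that $\alpha_d=d/(2d-1)$ when $d$ is a power of $2$. The dependence on $d$ is irregular, however: $d(\alpha_d-1/2)$ tends to $1/4$ along $d=2^k$ and to $9/32$ along $d=3\cdot2^k$.

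In the plane, where the two constants in \eqref{old2} differ by a factor of about $3.8$, we can determine the minimum up to a bounded error.

\begin{theorem}\label{plane}
We have
\[
h_2(n)=\tfrac32(2n)^{2/3}-(2n)^{1/3}+O(1).
\]
\end{theorem}

In particular, the example of Freiman and Lev is asymptotically optimal.

We prove Theorem~\ref{plane} in the next section. The proof finds Cartesian products of many different shapes in $D(A)$ and counts their union by compressing it to a divisor closed set. Counting along rows and columns, which goes back to \cite{GR}, reappears in Section~\ref{lower}, where the lower bound in Theorem~\ref{main} is proved. There the rows and columns are themselves sets of higher dimension, and the induction works because we prove a stronger statement in which the numerator $a$ is kept fixed. The matching examples, obtained by refining the construction in \cite{S}, are given in Section~\ref{upper}, together with the proof of \eqref{split}. Our constants $\gamma_d$ decrease very rapidly with $d$, and we make no claim about $h(n)$ itself. We also leave open whether $h_d(n)/n^{\alpha_d}$ has a limit when $d\ge3$.

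\section{Proof of Theorem~\ref{plane}}

Throughout this section $\N=\{1,2,\ldots\}$, implied constants are absolute, and
\[
\Phi(x):=\tfrac32(2x)^{2/3}-(2x)^{1/3}.
\]
Our first lemma uses the prime-by-prime shifting by which GCD sums are reduced to divisor closed sets; see G\'al \cite{G}, \cite[Lemma 2]{ABS}, and \cite[Lemma 1]{BHS}. We will apply it to a part of $D(A)$, leaving $A$ unchanged. A set $E^*\subset\N^2$ is called divisor closed if the set of integers $2^{j-1}3^{k-1}$ with $(j,k)\in E^*$ is divisor closed.

\begin{lemma}\label{compress}
For every finite $E\subset\Z^2$ there is a divisor closed set $E^*\subset\N^2$ with $|E^*|=|E|$ and the following property. If $E$ contains a product $U\times V$ with $|U|=j\ge1$ and $|V|=k\ge1$, then $(j,k)\in E^*$.
\end{lemma}

\begin{proof}
Replace each row of $E$ by the initial segment of $\N$ of the same size. The $j$th column of the new set has $t_j$ elements, where $t_j$ is the number of rows of $E$ with at least $j$ elements. Now replace this column by $\{1,\ldots,t_j\}$. The resulting set $E^*$ has $|E|$ elements, and it is divisor closed because $t_1\ge t_2\ge\cdots$. If $U\times V\subset E$, then $t_j\ge k$.
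\end{proof}

For integers $r,c\ge1$ and $0\le N\le rc$, we put
\[
q(r,c,N):=\bigl|\{(j,k)\in\N^2:\ j<c,\ \ jr+k(c-j)<N\}\bigr|.
\]

\begin{lemma}\label{structure}
If $A\subset\Z^2$ has $n\ge1$ elements, then there are integers $r,c\ge1$ and $0\le N\le\min(n,rc)$ such that
\[
|D(A)|\ge r+c-1+q(r,c,N)+\frac{n-N}{2}.
\]
\end{lemma}

\begin{proof}
Write $D=D(A)$ and
\[
X:=\{u:(u,0)\in D\},\qquad Y:=\{v:(0,v)\in D\},\qquad c:=|X|,\qquad r:=|Y|.
\]
Let $E$ be the set of points of $D\cap(X\times Y)$ with two positive coordinates, and let $e:=|D\setminus(X\times Y)|$. Then
\begin{equation}\label{count}
|D|=r+c-1+|E|+e.
\end{equation}
Choose $a\in A$ with least first coordinate and $b\in A$ with least second coordinate, and set
\[
B:=\{x\in A:\ x_1-a_1\in X,\ x_2-b_2\in Y\},\qquad N:=|B|.
\]
The set $B$ lies in a grid with $c$ columns and $r$ rows, so $N\le rc$. Suppose that $x\in A$ and $x_1-a_1\notin X$. Then $x_2>a_2$, since otherwise $(x-a)^+=(x_1-a_1,0)$. Hence $x-a=(x-a)^+$ belongs to $D\setminus(X\times Y)$, and there are at most $e$ such points $x$. The same argument applies to the second coordinate, whence $n-N\le 2e$.

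Now let $(j,k)$ be counted by $q(r,c,N)$. At most $jr$ points of $B$ have fewer than $j$ points of $B$ to their right in the same row. The remaining points lie in the $c-j$ leftmost columns of the grid, and there are more than $k(c-j)$ of them. Some column therefore contains at least $k+1$ of them. Let $x$ be the highest one. There are then sets $U$ and $V$ of positive integers, with $|U|=j$ and $|V|=k$, such that $x+(u,0)$ and $x-(0,v)$ belong to $B$ for all $u\in U$ and $v\in V$. Taking differences, we see that $(u,0)$, $(0,v)$, and $(u,v)$ all belong to $D$. Thus $U\times V\subset E$.

Lemma~\ref{compress} now gives $|E|=|E^*|\ge q(r,c,N)$, and the result follows from \eqref{count}.
\end{proof}

It remains to solve a lattice point problem. We write $\{y\}$ for the fractional part of $y$.

\begin{lemma}\label{lattice}
For all integers $r,c\ge1$ and $0\le N\le rc$, we have
\[
r+c+q(r,c,N)\ge\Phi(N)-O(1).
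\]
\end{lemma}

\begin{proof}
Put $\lambda:=(2N)^{1/3}$ and $q:=q(r,c,N)$. We may assume that $\lambda$ is large and that
\begin{equation}\label{assume}
r+c+q\le\tfrac32\lambda^2.
\end{equation}

We first locate $r$ and $c$. If $u,v>0$ are real and $(u+1)r+(v+1)c<N$, then $(\lceil u\rceil,\lceil v\rceil)$ is counted by $q$; here $\lceil u\rceil<c$ because $N\le rc$. Comparing areas gives $q\ge(N-r-c)^2/(2rc)$. By \eqref{assume}, this implies $N^2/(2rc)\le q+O(\lambda)$. Writing $r=\xi\lambda^2/2$ and $c=\zeta\lambda^2/2$, we get
\[
\frac{\lambda^2}{2}\Bigl(\xi+\zeta+\frac1{\xi\zeta}\Bigr)=r+c+\frac{N^2}{2rc}\le\frac32\lambda^2+O(\lambda).
\]
The function $\xi+\zeta+1/(\xi\zeta)$ has compact sublevel sets in the open positive quadrant. Its minimum $3$ is attained only at $(1,1)$, where its Hessian is positive definite. Consequently
\[
\eta:=|\xi-1|+|\zeta-1|+1/\lambda
\]
tends to $0$ as $\lambda\to\infty$, and for an absolute constant $\delta>0$,
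\begin{equation}\label{penalty}
r+c+\frac{N^2}{2rc}\ge\frac32\lambda^2+\delta\eta^2\lambda^2-O(1).
\end{equation}

We now count more precisely. Set $W:=N/r=\lambda(1+O(\eta))$ and $L:=\lfloor W\rfloor$, so that $L<c$. All sums below are over $1\le j\le L-1$. With
\[
y_j:=\frac{N-jr}{c-j}=r-\frac{rc-N}{c-j},
\]
the number of admissible $k$ for a given $j$ is $\lceil y_j\rceil-1$. Hence
\begin{equation}\label{three}
q\ge\sum y_j-L+\sum\{-y_j\}.
\end{equation}
Since $y_j\ge(r/c)(W-j)(1+j/c)$, the first sum satisfies
\begin{equation}\label{smooth}
\sum y_j\ge\frac rc\cdot\frac{W^2-W}{2}+\frac{r}{c^2}\cdot\frac{W^3}{6}-O(1)
=\frac{N^2}{2rc}-\frac\lambda2+\frac\lambda3+O(\eta\lambda).
\end{equation}

To estimate the fractional parts, we pair $j$ with $L-j$. Put $P:=rc-N$, $H:=c-L/2$, and $z:=j-L/2$. Then
\[
-y_j-y_{L-j}=-2r+\frac{2P}{H}+g_j,\qquad
g_j:=\frac{2Pz^2}{H(H^2-z^2)}=\Bigl(\frac{2j}{L}-1\Bigr)^2(1+O(\eta)).
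\]
With $\theta:=\{2P/H\}$, it follows that
\[
2\sum\{-y_j\}\ge\sum\{\theta+g_j\}=\Bigl(\theta+\frac13\Bigr)L-\sum\lfloor\theta+g_j\rfloor+O(\eta\lambda).
\]
The integer $\lfloor\theta+g_j\rfloor$ is $0$, $1$, or $2$. It equals $2$ only if $g_j>1$, which happens for $O(\eta\lambda)$ indices. It is nonzero only if $|2j/L-1|\ge\sqrt{1-\theta}-O(\eta)$, which happens for at most $(1-\sqrt{1-\theta})L+O(\eta\lambda)$ indices. Since $\sqrt{1-\theta}\ge1-\theta$, we conclude that
\begin{equation}\label{frac}
\sum\{-y_j\}\ge\frac\lambda6-O(\eta\lambda).
\end{equation}

Inserting \eqref{smooth} and \eqref{frac} into \eqref{three} gives $q\ge N^2/(2rc)-\lambda-O(\eta\lambda)$. Together with \eqref{penalty}, this yields
\[
r+c+q\ge\tfrac32\lambda^2-\lambda+\delta(\eta\lambda)^2-O(\eta\lambda)\ge\Phi(N)-O(1).\qedhere
\]
\end{proof}

We can now prove Theorem~\ref{plane}. As $\Phi'(x)\le1/2$ for large $x$, we have
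\[
\Phi(n)\le\Phi(N)+\frac{n-N}2+O(1)\qquad(0\le N\le n).
\]
Lemmas \ref{structure} and \ref{lattice} therefore give $h_2(n)\ge\Phi(n)-O(1)$.

For the opposite inequality, we take the antidiagonal strip of Freiman and Lev and intersect it with a square. Let $\lambda:=(2n)^{1/3}$, $L:=\lceil\lambda\rceil$, $M:=\lceil n/L+L/4\rceil$, and
\[
A:=\bigl\{(x,y)\in\{0,\ldots,M-1\}^2:\ -L/2\le x+y-(M-1)<L/2\bigr\}.
\]
The line $x+y=M-1+t$ contains at least $M-|t|$ points of the square, so $|A|\ge LM-L^2/4\ge n$. At most $2M-1$ elements of $D(A)$ lie on the axes, and every other element $(u,v)$ satisfies $u,v\ge1$ and $u+v\le L-1$. Passing to a subset of $A$ with $n$ elements, we obtain
\[
h_2(n)\le2M-1+\frac{(L-1)(L-2)}{2}=\frac{\lambda^3}{L}+\frac{L^2}{2}-L+O(1)=\Phi(n)+O(1).
\]
This completes the proof of Theorem~\ref{plane}.

\section{Proof of the lower bound in Theorem~\ref{main}}\label{lower}

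We denote the coordinatewise minimum of two vectors by $a\wedge b$. For a finite nonempty set $A\subset\R^d$ and $a\in A$, we put
\[
\nu_A(a):=|\{a\wedge b:\ b\in A\}|,\qquad \nu(A):=\max_{a\in A}\nu_A(a).
\]
Since $(a-b)^+=a-a\wedge b$, we have $|D(A)|\ge\nu(A)$. The lower bound in Theorem~\ref{main} is therefore contained in the following result.

\begin{theorem}\label{pinned}
For every $d\ge1$ there is a constant $0<\gamma_d\le1$ such that $\nu(A)\ge\gamma_d|A|^{\alpha_d}$ for every finite nonempty set $A\subset\R^d$.
\end{theorem}

In arithmetic terms, among any $n$ integers composed of $d$ given primes there is one that has at least $\gamma_dn^{\alpha_d}$ distinct greatest common divisors with the members of the set.

We need a weak form of a covering theorem of B\'ar\'any and Lehel \cite{BL}, for which we include a standard proof of Erd\H{o}s--Szekeres type. We say that $x$ lies between $a$ and $b$ if $\min(a_\ell,b_\ell)\le x_\ell\le\max(a_\ell,b_\ell)$ for every $\ell$.

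\begin{lemma}\label{box}
Let $\kappa_d:=(2^{2^d}+1)^{-3}$. Every finite nonempty set $A\subset\R^d$ contains points $a$ and $b$ such that at least $\kappa_d|A|$ points of $A$ lie between $a$ and $b$.
\end{lemma}

\begin{proof}
Put $R:=2^{2^d}+1$ and consider any sequence $x^1,\ldots,x^R$ in $\R^d$. For $s<t$, let $I(s,t):=\{\ell:x^s_\ell<x^t_\ell\}$, and label the index $t$ by the family $\{I(s,t):s<t\}$. There are at most $R-1$ different labels, so two indices $s<t$ have the same label. Then $I(s,t)=I(r,s)$ for some $r<s$, and hence $x^s$ lies between $x^r$ and $x^t$.

Now draw $x^1,\ldots,x^R$ independently and uniformly from $A$. For some fixed triple $r<s<t$, the event just described has probability at least $R^{-3}$. The lemma follows on conditioning on $x^r$ and $x^t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pinned}]
We use induction on $d$. When $d=1$, the largest element of $A$ shows that $\nu(A)=|A|$, and we take $\gamma_1=1$. Let $d\ge2$ and set
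\[
\gamma_d:=\frac{\kappa_d}{2}\min_{0<i<d}\gamma_i\gamma_{d-i},\qquad n:=|A|,\qquad m:=\nu(A).
\]
Choose $a$ and $b$ by Lemma~\ref{box}, and let $B$ be the set of points of $A$ between them. Let $I:=\{\ell:a_\ell>b_\ell\}$, let $J$ be its complement, and write vectors as $x=(x_I,x_J)$. For $x\in B$ we have
\[
a\wedge x=(x_I,a_J),\qquad b\wedge x=(b_I,x_J).
\]
Hence
\begin{equation}\label{proj}
|\{x_I:x\in B\}|\le m,\qquad |\{x_J:x\in B\}|\le m.
\end{equation}
If $I$ or $J$ is empty, then $m\ge|B|\ge\kappa_dn$, and we are done. We may thus assume that $i:=|I|$ and $j:=|J|$ both lie strictly between $0$ and $d$. Put $K:=|B|/(2m)$.

For $w\in\R^J$, define the row $R_w:=\{v\in\R^I:(v,w)\in B\}$. We call a point $(v,w)\in B$ \emph{rich} if
\[
\nu_{R_w}(v)\ge\gamma_iK^{\alpha_i}.
\]
Let $R'_w$ consist of those $v\in R_w$ for which $(v,w)$ is not rich. If $R'_w$ is nonempty, then
\[
\gamma_i|R'_w|^{\alpha_i}\le\nu(R'_w)\le\max_{v\in R'_w}\nu_{R_w}(v)<\gamma_iK^{\alpha_i}
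\]
by the induction hypothesis. Thus $|R'_w|<K$ for all $w$. By \eqref{proj} there are at most $m$ nonempty rows, and so at least $|B|-mK=mK$ points of $B$ are rich.

Using the other half of \eqref{proj}, we find a vector $v\in\R^I$ such that
\[
S:=\{w\in\R^J:\ (v,w)\text{ is a rich point of }B\}
\]
has at least $K$ elements. A second application of the induction hypothesis gives $w\in S$ with $\nu_S(w)\ge\gamma_jK^{\alpha_j}$.

We claim that the point $x:=(v,w)$ satisfies
\begin{equation}\label{product}
\nu_A(x)\ge\gamma_i\gamma_jK^{\alpha_i+\alpha_j}.
\end{equation}
Indeed, if $w'\in S$ and $v'\in R_{w'}$, then $(v',w')\in A$ and
\[
x\wedge(v',w')=(v\wedge v',\ w\wedge w').
\]
Select one $w'\in S$ for each of the $\nu_S(w)$ values of the second component. Since $(v,w')$ is rich, the first component takes at least $\gamma_iK^{\alpha_i}$ values as $v'$ runs through $R_{w'}$. This proves \eqref{product}.

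Put $s:=\alpha_i+\alpha_j$. As $m\ge\nu_A(x)$ and $K\ge\kappa_dn/(2m)$, we infer from \eqref{product} that
\[
m^{1+s}\ge\gamma_i\gamma_j(\kappa_dn/2)^s.
\]
The constants $\gamma_i$, $\gamma_j$, and $\kappa_d$ are at most $1$, and $s/(1+s)\ge\alpha_d$ by \eqref{rec}. Therefore $m\ge\gamma_dn^{\alpha_d}$.
\end{proof}

\section{Proof of the upper bound in Theorem~\ref{main}}\label{upper}

The next lemma is a variant of the ``separated suspension'' of \cite[Lemma A.6]{S}, which combines two copies of a set in $\Z^d$ into a set in $\Z^{2d+1}$. To match Theorem~\ref{pinned}, we allow two different sets and dispense with the additional coordinate.

\begin{lemma}\label{join}
Let $A_1\subset\Z^i$ and $A_2\subset\Z^j$ be finite and nonempty, and let $T$ be a positive integer. There is a set $A\subset\Z^{i+j}$ with $|A|=T|A_1||A_2|$ such that
\begin{align*}
|A-A|&\le2T\,|A_1-A_1|\,|A_2-A_2|,\\
|D(A)|&\le|D(A_1)|\,|D(A_2)|+T\bigl(|A_1-A_1|+|A_2-A_2|\bigr).
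\end{align*}
\end{lemma}

\begin{proof}
Choose an integer $L$ exceeding the absolute values of all coordinates of all vectors in $A_1-A_1$ and $A_2-A_2$. Writing $\mathbf1=(1,\ldots,1)$ in either dimension, set
\[
A:=\{(x+tL\mathbf1,\ y-tL\mathbf1):\ x\in A_1,\ y\in A_2,\ t=0,\ldots,T-1\}.
\]
These points are distinct by the choice of $L$. Every element of $A-A$ has the form $(u+tL\mathbf1,v-tL\mathbf1)$ with $u\in A_1-A_1$, $v\in A_2-A_2$, and $|t|<T$, which gives the first inequality. The positive part of such an element is
\[
(u^+,v^+)\ \text{ if }t=0,\qquad (u+tL\mathbf1,0)\ \text{ if }t>0,\qquad (0,v-tL\mathbf1)\ \text{ if }t<0.
\]
Counting these three types gives the second inequality.
\end{proof}

To prove the upper bound in Theorem~\ref{main}, we show by induction on $d$ that for every $n\ge1$ there is a set $A\subset\Z^d$ with
\begin{equation}\label{induct}
|A|=n,\qquad |A-A|\ll_d n,\qquad |D(A)|\ll_d n^{\alpha_d}.
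\end{equation}
For $d=1$, we take an interval. For $d\ge2$, let $i$ attain the minimum in \eqref{rec} and put $s:=\alpha_i+\alpha_{d-i}$. Then $s>1$ and $\alpha_d=s/(1+s)$. Set
\[
M:=\lceil n^{1/(1+s)}\rceil,\qquad T:=\lceil M^{s-1}\rceil.
\]
Take sets $A_1\subset\Z^i$ and $A_2\subset\Z^{d-i}$ satisfying \eqref{induct} with $M$ in place of $n$. The set $A$ supplied by Lemma~\ref{join} has $TM^2\ge n$ elements, and
\[
|A-A|\ll_d TM^2\ll_d n,\qquad |D(A)|\ll_d M^s+TM\ll_d M^s\ll_d n^{\alpha_d}.
\]
Any subset of $A$ with $n$ elements satisfies \eqref{induct}. Theorem~\ref{main} is proved.

We finish by verifying our description of the optimal $i$ in \eqref{rec}.

\begin{proof}[Proof of \eqref{split}]
Let $f(t):=t/(4+t)$. The numbers $\beta_d:=2\alpha_d-1$ satisfy $\beta_1=1$ and $\beta_d=\min_i f(\beta_i+\beta_{d-i})$. Define $u_1:=1$ and $u_d:=f(u_i+u_{d-i})$, where $i$ is given by \eqref{split}. It suffices to show that this choice of $i$ minimizes $u_i+u_{d-i}$, for then $u_d=\beta_d$ by induction.

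Put $E_k:=u_{2^k}$. Since $E_{k+1}=f(2E_k)$, we have $E_k=1/(2^{k+1}-1)$. Set
\[
\varphi_k(t):=E_k-u_{2^k+t}\qquad(0\le t\le2^k),
\]
and extend $\varphi_k$ to $\Z$ by the rule $\varphi_k(t+2^k)=\varphi_k(t)+\varphi_k(2^k)$. For $2^{k+1}\le d\le2^{k+2}$, the choice \eqref{split} gives
\begin{equation}\label{value}
u_i+u_{d-i}=2E_k-\varphi_k(d-2^{k+1}).
\end{equation}

We first show that each $\varphi_k$ is increasing and superadditive on $\Z$. This holds for $\varphi_0(t)=2t/3$. Assume that it holds for $\varphi_k$, and consider
\[
G_k(y):=f(2E_k)-f(2E_k-y),\qquad 0\le y\le Y_k:=2(E_k-E_{k+1})=\varphi_k(2^{k+1}).
\]
This function is increasing and convex, with $G_k(0)=0$. Extend it to $\R$ by $G_k(y+Y_k)=G_k(y)+G_k(Y_k)$. For $y,y'\in[0,Y_k]$, convexity bounds $G_k(y)+G_k(y')$ by $G_k(0)+G_k(y+y')$ if $y+y'\le Y_k$, and by $G_k(y+y'-Y_k)+G_k(Y_k)$ otherwise. The extension is therefore superadditive. By \eqref{value} we have $\varphi_{k+1}=G_k\circ\varphi_k$, first on $\{0,\ldots,2^{k+1}\}$ and then on all of $\Z$. Hence $\varphi_{k+1}$ is increasing and superadditive as well.

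Next, let $m_k$ and $M_k$ be the least and the greatest of the increments $\varphi_k(t+1)-\varphi_k(t)$. These increments are the numbers $u_\ell-u_{\ell+1}$ with $2^k\le\ell<2^{k+1}$. By the mean value theorem, every increment of $\varphi_{k+1}$ is an increment of $\varphi_k$ multiplied by a number between $f'(2E_k)$ and $f'(2E_{k+1})$. Since $f'\le1/4$ on $[0,\infty)$ and $f'(2E_0)=1/9$, we get
\[
M_{k+1}\le\frac{M_k}{4},\qquad \frac{M_k}{m_k}\le\frac{f'(2E_k)}{f'(2E_0)}\le\frac94,
\]
and hence $M_{k+1}<m_k$. Thus $u_\ell-u_{\ell+1}$ exceeds $M_k$ for $\ell<2^k$ and is less than $m_k$ for $\ell\ge2^{k+1}$. It follows that
\[
u_\ell\ge E_k-\varphi_k(\ell-2^k)\qquad\text{for all }\ell\ge1,
\]
because equality holds for $2^k\le\ell\le2^{k+1}$. For every $0<\ell<d$, superadditivity now gives
\[
u_\ell+u_{d-\ell}\ge2E_k-\varphi_k(\ell-2^k)-\varphi_k(d-\ell-2^k)\ge2E_k-\varphi_k(d-2^{k+1}).
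\]
Comparison with \eqref{value} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} C. Aistleitner, I. Berkes, and K. Seip, \emph{GCD sums from Poisson integrals and systems of dilated functions}, J. Eur. Math. Soc. \textbf{17} (2015), 1517--1546.

\bibitem{BS} R. Balasubramanian and K. Soundararajan, \emph{On a conjecture of R. L. Graham}, Acta Arith. \textbf{75} (1996), 1--38.

\bibitem{BL} I. B\'ar\'any and J. Lehel, \emph{Covering with Euclidean boxes}, European J. Combin. \textbf{8} (1987), 113--119.

\bibitem{Bl} T. F. Bloom, \emph{Erd\H{o}s Problem \#539}, \texttt{https://www.erdosproblems.com/539}.

\bibitem{BHS} A. Bondarenko, T. Hilberdink, and K. Seip, \emph{G\'al-type GCD sums beyond the critical line}, J. Number Theory \textbf{166} (2016), 93--104.

\bibitem{E} P. Erd\H{o}s, \emph{Problems and results on combinatorial number theory}, in: A Survey of Combinatorial Theory, North-Holland, Amsterdam, 1973, 117--138.

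\bibitem{G} I. S. G\'al, \emph{A theorem concerning Diophantine approximations}, Nieuw Arch. Wiskunde \textbf{23} (1949), 13--38.

\bibitem{GR} A. Granville and F. Roesler, \emph{The set of differences of a given set}, Amer. Math. Monthly \textbf{106} (1999), 338--344.

\bibitem{HLP} R. Holzman, V. F. Lev, and R. Pinchasi, \emph{Projecting difference sets on the positive orthant}, Combin. Probab. Comput. \textbf{17} (2008), 681--688.

\bibitem{L} I. Leader, \emph{Positive projections} (joint work with B. Bollob\'as), abstract, DIMAP Seminar, University of Warwick, 23 June 2009.

\bibitem{MS} J. Marica and J. Sch\"onheim, \emph{Differences of sets and a problem of Graham}, Canad. Math. Bull. \textbf{12} (1969), 635--637.

\bibitem{S} J. Schmitt, T. Gehrunger, J. Dekoninck, G. B\'erczi, U. Kreitner, L. Price, and D. Holmes, \emph{ProofCouncil: An LLM agent for solving open mathematical problems}, arXiv:2607.09474 (2026).

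\end{thebibliography}

\end{document}
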